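\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{url}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Summands of theta divisors via Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kr\"amer's classification of the summands of the theta divisor, both for Jacobians of curves and for intermediate Jacobians of cubic threefolds. In place of perverse sheaves, characteristic cycles and highest weights, it uses a Galois invariant scalar product on the generic fibers of Gauss maps. Hyperelliptic and nonhyperelliptic curves are treated at once.
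\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theta divisor of a Jacobian can be written as a sum of smaller subvarieties in several ways. Let $C$ be a smooth complex projective curve of genus $g\geq 2$, embedded in $A=JC$ by a translate of the Abel-Jacobi map for which the points of a canonical divisor add up to zero. If $W_d=C+\cdots+C\subset A$ denotes the sum of $d$ copies of the curve, then the theorems of Riemann and Riemann-Roch give
\[
 \Theta \;=\; W_{g-1} \;=\; -W_{g-1},
\]
so each $\pm W_d$ with $0\leq d\leq g-1$ is a summand of the theta divisor. Kr\"amer~\cite{KraemerSummands} has shown that there are no others. The purpose of this note is to give an elementary proof of his result. Throughout, subvarieties are closed and irreducible.

\begin{thm} \label{thm:JC}
Let $A=JC$, and let $X,Y\subset A$ be subvarieties with $\Theta=X+Y$. Then there are a sign $\epsilon=\pm 1$, a point $w\in A(\bbC)$ and $d\in\{0,1,\dots,g-1\}$ such that
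\[
 \epsilon X \;=\; W_d+w \quad\textnormal{and}\quad \epsilon Y \;=\; W_{g-1-d}-w.
\]
\end{thm}

The case where one summand is a curve had been settled before by Schreieder~\cite{SchreiederCurve}, and the subvarieties of minimal cohomology class in a Jacobian had been classified by Debarre~\cite{Debarre}. The second half of Kr\"amer's result concerns the intermediate Jacobian $A=JT$ of a smooth cubic threefold $T\subset\bbP^4$. Here $\Theta=S-S$ for the Fano surface $S\subset A$ of lines on $T$, by the work of Clemens and Griffiths~\cite{CG}. Our method covers this case as well:

\begin{thm} \label{thm:JT}
Let $A=JT$, and let $X,Y\subset A$ be subvarieties of positive dimension with $\Theta=X+Y$. Then there are a sign $\epsilon=\pm 1$ and a point $w\in A(\bbC)$ such that
\[
 \epsilon X \;=\; S+w \quad\textnormal{and}\quad \epsilon Y \;=\; -S-w.
\]
\end{thm}

For summands of minimal class this goes back to Casalaina-Martin, Popa and Schreieder~\cite{CMPS}. General properties of summands, such as their nondegeneracy, are established in~\cite{SchreiederDecomposable}, and recent progress on the related classification of generic vanishing subschemes can be found in~\cite{Chen,MengPopa}. We use none of these results on summands or minimal classes. The proof in~\cite{KraemerSummands} rests on the decomposition theorem, the Tannakian formalism for perverse sheaves and the theory of characteristic cycles. It requires separate computations with the weights of $\mathit{Sp}_{2g-2}$, $\mathit{Sl}_{2g-2}$ and $E_6$, and for nonhyperelliptic curves it also invokes~\cite{SchreiederCurve}.

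\medskip

For curves our argument runs as follows. Let $(x,y)$ be the generic point of $X\times Y$, and let $\omega$ be the differential form that defines the tangent hyperplane to $\Theta$ at $z=x+y$. Its zeros on $C$ fall into two halves, with
\[
 z \;=\; p_1+\cdots+p_{g-1} \;=\; -(q_1+\cdots+q_{g-1}).
\]
The points $x,y,p_i,q_j$ are algebraic functions of $\omega$. Modulo constants, their conjugates span a representation of a finite Galois group, on which we choose any invariant scalar product. One easily sees that $\langle z,p_i\rangle>0>\langle z,q_j\rangle$. On the other hand, the zeros of $\omega$ that are not algebraic functions of $y$ alone are all conjugate under the stabilizer of~$y$, so they have the same scalar product with $y$, and similarly for $x$. Since $z=x+y$, it follows that in one of the two halves each point depends only on $x$ or only on $y$, and this gives the theorem. We set up the scalar product in section~\ref{sec:reduction} and treat curves in section~\ref{sec:JC}. In section~\ref{sec:JT} the zeros of $\omega$ are replaced by the $27$ lines on a cubic surface.

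\medskip

The descriptions of the Gauss maps that we use are due to Andreotti~\cite{Andreotti} and to Clemens and Griffiths~\cite{CG}. The idea of letting monodromy act on the subgroup generated by a fiber of the Gauss map is Kr\"amer's~\cite{KraemerThreefolds,KraemerMicrolocal}; he relates this action to that of a Weyl group on weights. What we add is the observation that an invariant scalar product already determines the summands, with no need to know either the monodromy group or a Tannakian group.

\section{Reduction to the generic fiber of the Gauss map} \label{sec:reduction}

Let $(A,Z)$ be one of the pairs $(JC,C)$ or $(JT,S)$. Put $g=\dim A$, and let $\bbP V$ be the space of lines in $V=H^0(A,\Omega^1_A)$. All tangent spaces are viewed as subspaces of $T_0A$ by translation. Recall that the Gauss map
\[
 \gamma:\quad \Theta \;\dashrightarrow\; \bbP V
\]
sends a smooth point to the form which vanishes on its tangent space. For any irreducible theta divisor this map is dominant and hence generically finite~\cite[prop.~4.4.2]{BL}. We fix a decomposition $\Theta=X+Y$ and put $d=\dim X$ and $e=\dim Y$.

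\subsection{Generic points}

Let $\Omega$ be an algebraic closure of the function field of $X\times Y$, and let $(x,y)\in X(\Omega)\times Y(\Omega)$ be the tautological point. From now on, points and tangent spaces are taken over $\Omega$. For points $a,b,\dots$ of complex varieties we denote by $\bbC(a,b,\dots)\subset\Omega$ their field of definition. A point $a$ of an irreducible complex variety $U$ is called {\em constant} if it lies in $U(\bbC)$. It is called {\em generic} if it lies on no proper closed subset defined over $\bbC$, or equivalently if $\trdeg\bbC(a)=\dim U$; in this case $\bbC(a)$ is a copy of the function field of $U$. Thus
\[
 z \;=\; x+y \quad\textnormal{and}\quad \omega \;=\; \gamma(z)
\]
are generic points of $\Theta$ and $\bbP V$, and $z$ is algebraic over $\bbC(\omega)$. Since $\Theta$ contains the translates $X+y$ and $x+Y$, the form $\omega$ vanishes on $T_xX$ and on $T_yY$.

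\begin{lem} \label{lem:generic}
With notations as above, the following holds.
\begin{enumerate}
\item[(a)] We have $d+e=g-1$, so $\Omega$ is an algebraic closure of $\bbC(\omega)$.
\item[(b)] A point that is algebraic both over $\bbC(x)$ and over $\bbC(y)$ is constant.
\end{enumerate}
\end{lem}

{\em Proof.} (a) The forms vanishing on $T_yY$ make up a linear subspace of $\bbP V$ of dimension $g-1-e$, which is defined over $\bbC(y)$ and contains $\omega$. As $x=z-y$ is algebraic over $\bbC(y,\omega)$, we get
\[
 g-1 \;\leq\; d+e \;=\; \trdeg\bbC(y,\omega) \;\leq\; e+(g-1-e).
\]
(b) If some element of $\Omega\setminus\bbC$ were algebraic over both fields, then $\trdeg\bbC(x,y)$ would be at most $1+(d-1)+(e-1)<d+e$. \qed

\subsection{An invariant scalar product}

Consider the Galois group $G=\Aut(\Omega/\bbC(\omega))$, and let $G_x,G_y\subset G$ be the stabilizers of $x$ and $y$. The group $G$ permutes the set
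\[
 F \;=\; \{\, p\in Z(\Omega) \mid \omega \textnormal{ vanishes on } T_pZ \,\}.
\]
This set is finite, being the generic fiber of a map to $\bbP V$ from the projectivized conormal bundle of $Z$, which has dimension $g-1$.

\medskip

Multiplication by a positive integer is a finite surjective endomorphism of $A$, so the group $A(\Omega)/A(\bbC)$ is a $\bbQ$-vector space. Let $M$ be the subspace spanned by $F$ and by the finitely many $G$-conjugates of $x$ and $y$. Then $G$ acts on $M$ through a finite quotient. By averaging we find a positive definite, $G$-invariant symmetric bilinear form
\[
 \langle -,-\rangle:\quad M\times M \;\longrightarrow\; \bbQ.
\]
We use the same notation for points whose classes lie in $M$, so $\langle a,a\rangle=0$ if and only if $a$ is constant. Finally, put
\[
 F_x \;=\; \{\, p\in F\mid T_pZ\cap T_xX=0\,\}
 \quad\textnormal{and}\quad
 F_y \;=\; \{\, p\in F\mid T_pZ\cap T_yY=0\,\}.
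\]
Both theorems rest on the following instance of the familiar principle that an irreducible incidence variety has transitive monodromy.

\begin{lem} \label{lem:key}
We have $\langle y,p\rangle=\langle y,q\rangle$ for all $p,q\in F_y$, and likewise $\langle x,p\rangle=\langle x,q\rangle$ for all $p,q\in F_x$.
\end{lem}

{\em Proof.} By symmetry it suffices to take $p,q\in F_y$. Let $I\subset Y\times Z\times\bbP V$ be the complex variety of all triples $(y',p',\eta)$ such that $Y$ is smooth at $y'$, the spaces $T_{y'}Y$ and $T_{p'}Z$ intersect in zero, and $\eta$ vanishes on both. This is a projective bundle with fibers of dimension $g-1-e-\dim Z$ over an open subset of $Y\times Z$, so it is irreducible of dimension $g-1$. Its points $(y,p,\omega)$ and $(y,q,\omega)$ are both generic, because already $\trdeg\bbC(\omega)=g-1$. Hence there is a $\bbC$-isomorphism $\bbC(y,p,\omega)\to\bbC(y,q,\omega)$ sending the first triple to the second. By lemma~\ref{lem:generic}(a) it extends to an element $\sigma\in G$, and then $\langle y,p\rangle=\langle\sigma y,\sigma p\rangle=\langle y,q\rangle$. \qed

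\section{Jacobians of curves} \label{sec:JC}

Let $A=JC$ and $Z=C$, and put $n=g-1$. Under the identification $V=H^0(C,\Omega^1_C)$, the set $F$ consists of the zeros of $\omega$ on the curve.

\subsection{The two halves of a canonical divisor}

Write $z=p_1+\cdots+p_n$ with $p_i\in C(\Omega)$. Since $\trdeg\bbC(z)=n$, the point $(p_1,\dots,p_n)$ of $C^n$ is generic; in particular the $p_i$ are distinct. They are zeros of $\omega$ because $C+(z-p_i)\subset\Theta$. Let $q_1,\dots,q_n$ be the remaining points of the divisor of $\omega$. By our choice of the embedding $C\subset A$ we have
\[
 z \;=\; p_1+\cdots+p_n \;=\; -(q_1+\cdots+q_n),
\]
so $(q_1,\dots,q_n)$ is a generic point of $C^n$ as well.

\begin{lem} \label{lem:signs}
We have $\langle z,p_i\rangle>0>\langle z,q_j\rangle$ for all $i,j$.
\end{lem}

{\em Proof.} Any permutation of the $p_i$ defines an automorphism of $\bbC(p_1,\dots,p_n)$. This automorphism fixes $z$ and hence $\omega=\gamma(z)$, so it extends to an element of $G$. Therefore the numbers $\langle z,p_i\rangle$ are all equal. Their sum is $\langle z,z\rangle$, which is positive as $z$ is not constant. In the same way the numbers $\langle z,q_j\rangle$ are all equal, with sum $-\langle z,z\rangle$. \qed

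\subsection{Proof of the main theorem for Jacobians of curves}

By lemma~\ref{lem:key} the function
\[
 p \;\mapsto\; \langle z,p\rangle \;=\; \langle x,p\rangle+\langle y,p\rangle
\]
is constant on $F_x\cap F_y$. So by lemma~\ref{lem:signs} this set contains none of the $p_i$ or none of the $q_j$. In either case we have a sign $\epsilon=\pm1$ and a generic point $(r_1,\dots,r_n)$ of $C^n$ with
\[
 \epsilon z \;=\; r_1+\cdots+r_n
 \quad\textnormal{and}\quad
 r_i\;\in\; F\setminus(F_x\cap F_y) \quad\textnormal{for all $i$}.
\]
If $r_i\notin F_x$, then $T_{r_i}C\subset T_xX$. Some non-zero form defined over $\bbC(x)$ vanishes on $T_xX$, and $r_i$ is then one of its finitely many zeros on the curve, so $r_i$ is algebraic over $\bbC(x)$. Similarly, if $r_i\notin F_y$, then $r_i$ is algebraic over $\bbC(y)$. After renumbering we may thus assume that $r_1,\dots,r_k$ are algebraic over $\bbC(x)$ and that $r_{k+1},\dots,r_n$ are algebraic over $\bbC(y)$. The point
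\[
 w \;=\; \epsilon x-(r_1+\cdots+r_k) \;=\; (r_{k+1}+\cdots+r_n)-\epsilon y
\]
is algebraic over both fields, hence constant by lemma~\ref{lem:generic}(b). So $\epsilon x$ is a generic point of both $\epsilon X$ and $W_k+w$, and $\epsilon y$ is a generic point of both $\epsilon Y$ and $W_{n-k}-w$. This proves theorem~\ref{thm:JC}. \qed

\section{Intermediate Jacobians of cubic threefolds} \label{sec:JT}

Now let $A=JT$ and $Z=S$, and assume $d,e>0$. Here $g=5$, so $d+e=4$. We write $\ell_s\subset T$ for the line that corresponds to a point $s\in S$.

\subsection{The $27$ lines}

Recall that $S$ is a smooth irreducible surface, that the Abel-Jacobi map embeds it in $A$, and that $\Theta=S-S$~\cite{Beauville,CG}. We need three more classical facts, all of which persist after extending scalars to $\Omega$: \smallskip
\begin{enumerate}
\item[(i)] There is an identification $\bbP^4=\bbP T_0A$ under which $\ell_s=\bbP T_sS$ for all $s\in S$, see~\cite[sect.~12]{CG} and~\cite[prop.~6]{Beauville}. \smallskip
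\item[(ii)] Only finitely many points of $T$ lie on infinitely many lines of $T$~\cite[lemma~8.1]{CG}. In particular, all such points are constant. \smallskip
\item[(iii)] The sum $r+s+t\in A$ is the same for all triples such that $\ell_r+\ell_s+\ell_t$ is a plane section of $T$. Indeed, plane sections are rationally equivalent, so they have the same image under the Abel-Jacobi map. \smallskip
\end{enumerate}
The form $\omega$ defines a hyperplane $H=\bbP T_z\Theta\subset\bbP^4$. As $\omega$ is generic, this hyperplane contains no constant point, and $T\cap H$ is a smooth cubic surface. By~(i) the set $F$ consists of the $27$ lines on this surface, and $F_y$ consists of those which are disjoint from $\bbP T_yY$.

\medskip

Write $z=s-t$ with $s,t\in S(\Omega)$. Since $\trdeg\bbC(z)=4$, the point $(s,t)$ of $S\times S$ is generic, so $T_z\Theta=T_sS\oplus T_tS$ by generic smoothness of the difference map. Thus $s,t\in F$ are skew lines. Any two skew lines on a smooth cubic surface are opposite members of a double-six~\cite[sect.~9.1]{Dolgachev}. So we can label the elements of $F$ in Schl\"afli's notation as $a_i$, $b_i$ and $c_{ij}=c_{ji}$, for distinct $i,j\in\{1,\dots,6\}$, in such a way that $(a_1,b_1)=(s,t)$ and \smallskip
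\begin{itemize}
\item the lines $a_i,b_j,c_{ij}$ form a plane section for $i\neq j$, \smallskip
\item the line $c_{ij}$ is disjoint from $a_k$ and $b_k$ for $k\notin\{i,j\}$. \smallskip
\end{itemize}
Then (iii) gives $a_i+b_j+c_{ij}=a_j+b_i+c_{ij}$ in $A$, and we recover the well-known relation
\begin{equation} \label{eq:doublesix}
 z \;=\; a_i-b_i \quad\textnormal{for}\quad i\;=\;1,\dots,6.
\end{equation}

\subsection{Tangent spaces to the summands}

We first show that the projective tangent space to each summand meets one of the $27$ lines.

\begin{lem} \label{lem:meets}
We have $F_x\neq F$ and $F_y\neq F$.
\end{lem}

{\em Proof.} Suppose for instance that $F_y=F$. By lemma~\ref{lem:key} the point $y$ is then orthogonal to the subspace $N\subset M$ spanned by all differences of elements of $F$. This subspace is $G$-stable and contains $z$. For $\sigma\in G_x$ it follows that
\[
 \sigma y-y \;=\; \sigma z-z
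\]
lies in $N^\perp\cap N=0$, so this difference is a constant point $w$. As $z$ and $\sigma z=z+w$ are both generic points of $\Theta$, we get $\Theta+w=\Theta$. Since the polarization is principal, this forces $w=0$.

\medskip

So $y$ is fixed by $G_x$ and hence defined over $\bbC(x,\omega)$. By counting transcendence degrees, this is the function field over $\bbC(x)$ of the projective space of forms vanishing on $T_xX$. But any rational map from a projective space to an abelian variety is constant, so $y$ is defined over $\bbC(x)$. In view of lemma~\ref{lem:generic}(b) this contradicts $e>0$. \qed

\begin{prop} \label{prop:lines}
We have $d=e=2$, and both $\bbP T_xX$ and $\bbP T_yY$ are among the $27$ lines on $T\cap H$.
\end{prop}

{\em Proof.} By symmetry we may assume $e\leq 2$, so that $\Lambda=\bbP T_yY\subset H$ is a point or a line. By lemma~\ref{lem:meets} we find $p\in F$ and a point $u\in\ell_p\cap\Lambda$. Suppose that $\Lambda$ is not a line on $T$. Then $\Lambda\cap T$ is finite, so $u$ is algebraic over $\bbC(y)$. Since $u\in H$ is not constant, it lies on only finitely many lines of $T$ by~(ii), and therefore $p$ is algebraic over $\bbC(y)$ too. Now $\omega$ vanishes on $T_yY+T_pS$, which has dimension at least $e+1$ because $\ell_p\not\subset\Lambda$. So $\omega$ lies in a linear subspace of $\bbP V$ of dimension at most $3-e$ that is defined over $\bbC(y,p)$. This gives the contradiction
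\[
 4 \;=\; \trdeg\bbC(\omega) \;\leq\; e+(3-e).
\]
Hence $\Lambda$ is a line on $T$. Then $e=d=2$, and the same argument applies to $X$. \qed

\subsection{Proof of the main theorem for cubic threefolds}

Since $\langle x,z\rangle+\langle y,z\rangle=\langle z,z\rangle>0$ and the assertion is symmetric in the two summands, we may assume that $\langle y,z\rangle\neq0$. By proposition~\ref{prop:lines} we have $\bbP T_yY=\ell_m$ for some $m\in F$. A point of the Fano surface is determined by its line, so $m$ is defined over $\bbC(y)$.

\medskip

If $m=c_{ij}$, then $a_k,b_k\in F_y$ for $k\notin\{i,j\}$. In this case~\eqref{eq:doublesix} and lemma~\ref{lem:key} give $\langle y,z\rangle=\langle y,a_k\rangle-\langle y,b_k\rangle=0$, which we have excluded. So $m$ is one of the $a_i$ or $b_i$, and~\eqref{eq:doublesix} shows that $\epsilon z=r-m$ for some $r\in F$ and $\epsilon=\pm1$. Put
\[
 w \;=\; \epsilon x-r \;=\; -m-\epsilon y.
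\]
The second expression shows that $w$ is defined over $\bbC(y)$. Over this field $\epsilon x$ is still a generic point of the surface $\epsilon X$, and it lies on $S+w$. Hence
\[
 \epsilon X \;=\; S+w
\]
over $\bbC(y)$. In particular $\ell_r=\bbP T_rS=\bbP T_xX$, so $r$ is defined over $\bbC(x)$, and then so is $w=\epsilon x-r$. By lemma~\ref{lem:generic}(b) the point $w$ is constant. Finally, the generic point $\epsilon y=-m-w$ of the surface $\epsilon Y$ lies on $-S-w$, so $\epsilon Y=-S-w$. This proves theorem~\ref{thm:JT}. \qed

\end{document}
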